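\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{Rapid mixing within a phase for $\Z_2$ synchronization\\ down to the recovery threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

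\begin{document}
\maketitle

\begin{abstract}
We study Glauber dynamics for the posterior of $\Z_2$ synchronization at every signal-to-noise ratio $\lambda>1$. From any configuration sufficiently correlated with the signal, the chain equilibrates within its phase in $O(n\log n)$ updates. Paliy and Sohn (2026) proved this for large $\lambda$. As a consequence, for every $\lambda>1$ the posterior can be sampled to total variation error $n^{-10}$ in $O(n^2\log n)$ operations, which is nearly linear in the size of the data. The proof is a backward induction along stochastic localization: an entropy inequality at one time implies the TAP equations at that time, and these imply an entropy inequality at an earlier time. We also show that the initial overlap of order $1/\lambda$ required by Paliy and Sohn is optimal.
\end{abstract}

\section{Introduction}
A local Markov chain cannot mix quickly when its target has well separated phases, but it may still equilibrate quickly inside the phase where it starts. For ferromagnetic Ising models this is known in several geometries \cite{LLP,GS,GSS}. Posterior distributions in high-dimensional inference also have phases. Their couplings take both signs, however, so the monotonicity available for ferromagnets is lost.

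The basic example is $\Z_2$ synchronization. Let $\theta$ be uniform on $\Omega:=\{-1,+1\}^n$. Let $W$ be an independent GOE matrix, with variance $1/n$ off the diagonal and $2/n$ on it. The data and the posterior are
\[
Y=\frac\lambda n\theta\theta^\top+W,\qquad \pi_Y(\sigma)\propto\exp\Big(\frac\lambda2\langle\sigma,Y\sigma\rangle\Big).
\]
Write $m_\theta(\sigma):=\langle\sigma,\theta\rangle/n$ and $\Omega_\theta^+:=\{m_\theta\ge0\}$. For $\lambda\le1$ the overlap $m_\theta$ vanishes asymptotically under $\pi_Y$. For $\lambda>1$ it concentrates at two values $\pm q_0\neq0$, and $\pm\Omega_\theta^+$ are the two phases \cite{DAM,EK}. Let $(X_k)_{k\ge0}$ be Glauber dynamics for $\pi_Y$, which at each step resamples one uniformly chosen spin from its conditional law.

Paliy and Sohn \cite[Theorem 1.1]{PS} showed that, for $\lambda$ above a large constant $\lambda_0$, this chain approaches $\pi_Y(\cdot\mid\Omega_\theta^+)$ in $O(n\log n)$ steps whenever $m_\theta(X_0)\ge C/\lambda$. Their argument needs the phase to lie in a small Hamming ball around $\theta$, which fails as $\lambda\downarrow1$. Our first theorem covers the whole range in which the phases exist.

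\begin{theorem}\label{thm:main}
Fix $\lambda>1$. There are $c,C>0$, depending only on $\lambda$, such that for large $n$ the following holds with probability at least $1-e^{-cn}$ over $(\theta,W)$. For every $X_0$ with $m_\theta(X_0)\ge1-c$,
\begin{equation}\label{eq:main}
\big\|\P_{X_0}(X_k\in\cdot)-\pi_Y(\cdot\mid\Omega_\theta^+)\big\|_{\rm TV}\le C\sqrt n\,e^{-ck/n}+e^{-cn},\qquad 0\le k\le e^{cn}.
\end{equation}
In particular, the distance is at most $n^{-10}$ for $C'n\log n\le k\le e^{cn}$, where $C'=C'(\lambda)$.
\end{theorem}

A suitable start can be computed from the data alone.

\begin{theorem}\label{thm:sampling}
Fix $\lambda>1$. There are $c,C>0$ and a randomized algorithm that computes $X_0$ from $Y$ in $O(n^2\log n)$ operations, such that with probability $1-o(1)$ over $Y$,
\begin{equation}\label{eq:sampling}
\big\|\P(\xi X_k\in\cdot\mid Y)-\pi_Y\big\|_{\rm TV}\le C\sqrt n\,e^{-ck/n}+e^{-cn},\qquad 0\le k\le e^{cn}.
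\end{equation}
Here $\xi$ is an independent fair sign.
\end{theorem}

An update costs $O(n)$ real-arithmetic operations, so error $n^{-10}$ is reached in total time $O(n^2\log n)$. The closest earlier result for all $\lambda>1$ is due to Li \cite{Li}. His sampler combines sequential TAP proposals with an independence Metropolis correction. It has total variation error $o(1)$ and runs in time $n^{O_\lambda(1)}$. Earlier, Montanari and Wu \cite{MW} obtained Wasserstein guarantees at large $\lambda$.

\subsection{An entropy inequality within a phase}
For a probability measure $\mu$ on $\Omega$ and $f\ge0$, let $\Ent_\mu f:=\mu[f\log f]-\mu[f]\log\mu[f]$ and
\[
\cH_\mu(f):=\sum_{i=1}^n\mu\big[\Ent_{\mu(\cdot\mid\sigma_{-i})}f\big].
\]
We say that $\mu$ satisfies $\AT(A,\eps)$ if there is $\omega:\Omega\to[0,\infty)$ with $\mu[\omega]\le\eps$ such that
\begin{equation}\label{eq:AT}
\Ent_\mu f\le A\,\cH_\mu(f)+\mu[f\omega]\qquad\text{for all }f\ge0.
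\end{equation}
For $\eps=0$ this is approximate tensorization of entropy. The error term is linear in $f$, which lets us start the chain from a single configuration. To split $\Omega$ exactly in half, we break ties in $\Omega_\theta^+$ and put
\[
\Lambda_\theta:=\{\sigma:\langle\sigma,\theta\rangle+\tfrac12\sigma_1\theta_1>0\}.
\]

\begin{theorem}\label{thm:AT}
For every $\lambda>1$ there are $A,c>0$ such that, for large $n$, the measure $\pi_Y(\cdot\mid\Lambda_\theta)$ satisfies $\AT(A,e^{-cn})$ with probability at least $1-e^{-cn}$.
\end{theorem}

Related inequalities were recently proved for the Sherrington--Kirkpatrick (SK) model at $\beta<1$, which corresponds to $\lambda<1$. OpenAI \cite{OAI} obtained a spectral gap, and Du, Huang, Mohanty and Rajaraman \cite{DHMR} a weak Poincar\'e inequality. Like those works, we use stochastic localization \cite{Eldan,CE} in the planted model and allow exceptional paths, as in \cite{HMRW}. They bound the covariance along the path directly, by finite TAP recursions in \cite{OAI} and by a cavity expansion in \cite{DHMR}. We obtain it from the inequality already proved at later times. The use of the accuracy of the TAP equations to derive weak Poincar\'e inequalities appears in \cite{DLSS,HLY}.

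\subsection{The size of the initial bias}
One might hope that \eqref{eq:main} holds from every start with positive overlap. This is false. The next theorem shows that the scale $1/\lambda$ in \cite{PS} is optimal, which answers a question raised there. The proof adapts Sellke's argument for slow mixing in the SK model \cite{Sellke}.

\begin{theorem}\label{thm:trap}
There are universal $c_1,\lambda_1>0$ such that, for every fixed $\lambda\ge\lambda_1$, there is $c>0$ for which the following holds with probability $1-o(1)$. Some $X_0$ with $m_\theta(X_0)\ge c_1/\lambda$ satisfies
\[
\big\|\P_{X_0}(X_k\in\cdot)-\pi_Y(\cdot\mid\Omega_\theta^+)\big\|_{\rm TV}\ge1-e^{-cn}\qquad\text{for all }k\le e^{cn}.
\]
\end{theorem}

Thus the smallest overlap that guarantees rapid equilibration is less than $1$ for every $\lambda>1$, and it is of order $1/\lambda$ as $\lambda\to\infty$. We do not determine its exact value. In particular, for $1<\lambda<\lambda_0$ we do not prove that the signs of the top eigenvector of $Y$ are a good start. The initialization in Theorem~\ref{thm:sampling} refines that eigenvector by a bounded number of further steps.

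\section{Proof overview}\label{sec:overview}
This section proves Theorems~\ref{thm:main}--\ref{thm:AT} from five propositions, which are established in Sections~\ref{sec:regular}--\ref{sec:remaining}. Theorem~\ref{thm:trap} is proved in Section~\ref{sec:remaining}.

Throughout, $\lambda>1$ is fixed and $n$ is large. An event holds \emph{w.h.p.} if its probability tends to $1$. It holds \emph{w.e.h.p.} if its probability is at least $1-e^{-cn}$ for some $c>0$. A statement holds \emph{uniformly in $t$} if its constants do not depend on $t$. By Markov's inequality, if an event holds w.e.h.p., then w.e.h.p.\ its conditional probability given any fixed $\sigma$-field is exponentially close to $1$. We use this without comment.

Write $|v|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Put $(v,w):=\langle v,w\rangle/n$ and $\|v\|_n:=|v|/\sqrt n$. For a probability measure $\mu$ on $\Omega$, let $b(\mu)$ be its mean and $\mu^z(\sigma)\propto e^{\langle z,\sigma\rangle}\mu(\sigma)$ its tilt. Note that $\mu^z\le e^{2\|z\|_nn}\mu$.

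\subsection{Proof of the entropy inequality}
Let $J$ be $\lambda Y$ with its diagonal set to zero, so that $\pi:=\pi_Y\propto e^{\langle\sigma,J\sigma\rangle/2}$. With an independent Brownian motion $B$ in $\R^n$, set
\[
h_t:=t\theta+B_t,\qquad \mu_t:=\pi^{h_t},\qquad m_t:=b(\mu_t).
\]
Then $\mu_t$ is the law of $\theta$ given $(J,h_t)$. For fixed $t$ and $\delta$, w.e.h.p.
\begin{equation}\label{eq:norms}
\|J\|\le K_0:=\lambda^2+3\lambda,\qquad \sup_{t\le t'\le t+\delta}\|h_{t'}-h_t\|_n\le\delta+2\sqrt\delta.
\end{equation}

To select a phase without revealing $\theta$, draw $\tau\sim\pi(\cdot\mid\Lambda_\theta)$ given $(\theta,W)$, independently of $B$. The relation $\tau\in\Lambda_\theta$ is symmetric in $\theta$ and $\tau$, and $\pi(\Lambda_\theta)=1/2$. Hence $(J,\theta,\tau)$ and $(J,\tau,\theta)$ have the same law. Put
\[
\Lambda:=\Lambda_\tau,\qquad\pi^+:=\pi(\cdot\mid\Lambda),\qquad\mu_t^+:=\mu_t(\cdot\mid\Lambda).
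\]
Then $\mu_t^+$ is the law of $\theta$ given $\cG_t:=\sigma(J,\tau,(h_u)_{u\le t})$.

Let $\mathsf q(\gamma):=\E\tanh(\gamma+\sqrt\gamma Z)=\E\tanh^2(\gamma+\sqrt\gamma Z)$, where $Z$ is standard normal. This function is increasing and strictly concave \cite{DAM}, and $\mathsf q'(\gamma)=\E(1-\tanh^2(\gamma+\sqrt\gamma Z))^2$. So for $t\ge0$ the equation $q=\mathsf q(t+\lambda^2q)$ has a unique positive solution $q_t$. It is continuous in $t$, tends to $1$ as $t\to\infty$, and satisfies
\begin{equation}\label{eq:alpha}
\alpha_t:=\lambda^2\mathsf q'(t+\lambda^2q_t)<1.
\end{equation}

For $x\in[-1,1]^n$, put $s(x):=\lambda^2(1-\|x\|_n^2)$. Define the TAP free energy and the TAP residual by
\[
\cF(x):=\sum_i\int_0^{x_i}\operatorname{artanh}u\,du-\frac12\langle x,Jx\rangle-\frac{n\,s(x)^2}{4\lambda^2},\qquad r_h(x):=x-\tanh\big(h+Jx-s(x)x\big).
\]
We call $\mu$ \emph{$(\kappa,\eta,c)$-regular} for $J$ if
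\begin{itemize}
\item[(R1)] $\nabla^2\cF(x)\succeq\kappa I$ for all $x\in(-1,1)^n$ with $\|x-b(\mu)\|_n\le\kappa$;
\item[(R2)] $\|b(\nu)-b(\mu)\|_n\le\eta$ for every probability measure $\nu\le e^{cn}\mu$.
\end{itemize}
Applying (R2) to $\mu$ conditioned on a half-space gives
\begin{equation}\label{eq:linear}
\mu\big(|(v,\sigma-b(\mu))|>\eta\big)\le2e^{-cn}\qquad\text{whenever }\|v\|_n\le1.
\end{equation}

The first input concerns only macroscopic quantities.

\begin{proposition}\label{prop:regular}
Let $T>0$.
\begin{itemize}
\item[(a)] There is $\kappa>0$ with the following property. For every $\eta>0$ there is $c>0$ such that $\mu_t^+$ is $(\kappa,\eta,c)$-regular w.e.h.p., uniformly in $t\in[0,T]$.
\item[(b)] For every $t_0\in(0,T)$ there is $c>0$ such that $\mu_t(\Lambda^c)\le e^{-cn}$ w.e.h.p., uniformly in $t\in[t_0,T]$.
\item[(c)] For some $c>0$, w.e.h.p.\ $\pi(\Lambda\triangle\Omega_\theta^+)\le e^{-cn}$ and $\pi^+((\sigma,\tau)\le q_0/2)\le e^{-cn}$.
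\end{itemize}
\end{proposition}

The induction starts at a large time, where we use the core inequality of \cite{PS}.

\begin{proposition}\label{prop:terminal}
For every sufficiently large $T$ there are $A,c>0$ such that $\mu_t^+$ satisfies $\AT(A,e^{-cn})$ w.e.h.p., uniformly in $t\in[T,T+1]$.
\end{proposition}

The next two propositions form the inductive step. Call $\mu$ \emph{$K$-subgaussian} if $\log\mu[e^{\langle v,\sigma-b(\mu)\rangle}]\le K|v|^2/2$ for all $v\in\R^n$.

\begin{proposition}\label{prop:tap}
Let $I\subset(0,\infty)$ be a compact interval. Suppose that $\mu_t^+$ satisfies $\AT(A,e^{-cn})$ w.e.h.p., uniformly in $t\in I$. Then there is $K$ such that $|r_{h_t}(b(\mu_t^+))|\le K$ w.e.h.p., uniformly in $t\in I$.
\end{proposition}

\begin{proposition}\label{prop:step}
Given $\kappa,c>0$, there is $\delta\in(0,1)$ such that for all $K,c'>0$ there is $K'$ with the following property. Let $\|J\|\le K_0$ and $h\in\R^n$, and let $\mu$ be $(\kappa,\kappa/2,c)$-regular. Let $z=\delta\sigma+\sqrt\delta g$, where $\sigma\sim\mu$ and $g\sim N(0,I)$ are independent. If $|r_{h+z}(b(\mu^z))|\le K$ with probability at least $1-e^{-c'n}$, then $\mu$ is $K'$-subgaussian.
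\end{proposition}

The step $\delta$ does not depend on $K$ or $c'$. The constants may therefore deteriorate at every round, because the number of rounds is fixed in advance.

\begin{proof}[Proof of Theorem~\ref{thm:AT}]
Fix $T$ as in Proposition~\ref{prop:terminal}. Take $\kappa$ and $c$ from Proposition~\ref{prop:regular}(a) on $[0,T]$ with $\eta=\kappa/2$. Then take $\delta$ from Proposition~\ref{prop:step}. Let $\mathsf S(t_1)$ be the statement that, for some $A$ and $c$, the measure $\mu_t^+$ satisfies $\AT(A,e^{-cn})$ w.e.h.p., uniformly in $t\in[t_1,T+1]$. We know $\mathsf S(T)$. Assume $\mathsf S(t_1)$ with $0<t_1\le T$. We prove $\mathsf S(t_2)$ for $t_2:=\max(t_1-\delta,0)$.

Let $t\in[t_2,T]$, so that $t+\delta\in[t_1,T+1]$. Given $\cG_t$, the increment $z=h_{t+\delta}-h_t$ has the law described in Proposition~\ref{prop:step} with $\mu=\mu_t^+$, and $\mu^z=\mu_{t+\delta}^+$. Propositions~\ref{prop:tap} and~\ref{prop:step} therefore show that $\mu_t^+$ is $K'$-subgaussian w.e.h.p., uniformly in $t\in[t_2,T]$. Let $E_t$ be the event that it is not.

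Fix $u\in[t_2,T]$ and $f\ge0$. Write $\E_u$ for expectation given $\cG_u$, and let $\nu_t\propto f\mu_t^+$. It\^o's formula gives the standard identity \cite{CE}
\[
\frac d{dt}\E_u\Ent_{\mu_t^+}f=-\frac12\E_u\Big[\mu_t^+[f]\,|b(\nu_t)-b(\mu_t^+)|^2\Big].
\]
Off $E_t$, the variational formula for entropy gives $|b(\nu_t)-b(\mu_t^+)|^2\le2K'\KL(\nu_t\|\mu_t^+)$. On $E_t$, the left side of this bound is at most $4n$. Gronwall's inequality yields
\begin{equation}\label{eq:gronwall}
\Ent_{\mu_u^+}f\le e^{K'T}\,\E_u\Big[\Ent_{\mu_T^+}f+2n\int_u^T\mu_t^+[f]\one_{E_t}\,dt\Big].
\end{equation}

Let $A$ be the constant of Proposition~\ref{prop:terminal}. When its conclusion holds at time $T$, let $\omega_T$ be a corresponding error function, chosen measurably in $\mu_T^+$. Otherwise let $\omega_T:=\log(1/\mu_T^+)$ on $\Lambda$. In that case \eqref{eq:AT} is trivial and $\mu_T^+[\omega_T]\le n$. Thus $\E\,\omega_T(\theta)$ is exponentially small. Additional conditioning can only decrease the expected conditional entropy, so $\E_u\cH_{\mu_T^+}(f)\le\cH_{\mu_u^+}(f)$. Since $\mu_t^+$ is the law of $\theta$ given $\cG_t$, \eqref{eq:gronwall} becomes
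\[
\Ent_{\mu_u^+}f\le Ae^{K'T}\cH_{\mu_u^+}(f)+\mu_u^+[f\omega_u],
\]
where
\[
\omega_u(\sigma):=e^{K'T}\E_u\Big[\omega_T(\theta)+2n\int_u^T\one_{E_t}\,dt\;\Big|\;\theta=\sigma\Big].
\]
The expectation of $\mu_u^+[\omega_u]$ is exponentially small, uniformly in $u$. This proves $\mathsf S(t_2)$.

After $\lceil T/\delta\rceil$ rounds we reach $\mathsf S(0)$. The theorem follows because $(J,\tau)$ and $(J,\theta)$ have the same law.
\end{proof}

Since $T$ can be taken arbitrarily large, the proof also shows that for every fixed $t>0$,
\begin{equation}\label{eq:tapall}
|r_{h_t}(b(\mu_t^+))|=O(1)\quad\text{w.e.h.p.}
\end{equation}

\subsection{Phase ordering and posterior sampling}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\partial:=\{\sigma\in\Lambda:(\sigma,\tau)\le q_0/2\}$. Condition on $(J,\tau)$ such that $\|J\|\le K_0$, $\pi^+(\partial)\le e^{-cn}$, and $\pi^+$ satisfies $\AT(A,e^{-cn})$ with $A\ge1$ and error function $\omega$. These properties hold w.e.h.p. Let $\widehat P$ be the Glauber kernel of $\pi^+$, and define
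\[
G(x):=\sum_{0\le j\le e^{cn/4}}\widehat P^j(\omega+\one_\partial)(x),\qquad\mathcal B:=\{x\in\Lambda:G(x)>e^{-cn/4}\}.
\]
Then $\partial\subseteq\mathcal B$, and stationarity gives $\pi^+(\mathcal B)\le4e^{-cn/2}$.

Let $x\in\Lambda\setminus\mathcal B$, and put $D_k:=\KL(\widehat P^k(x,\cdot)\|\pi^+)$, so that $D_0\le(K_0+1)n$. By convexity and the chain rule, one update lowers the entropy of a density $f$ by at least $\cH_{\pi^+}(f)/n$. Hence \eqref{eq:AT} gives
\[
D_{k+1}\le\Big(1-\frac1{An}\Big)D_k+\frac{\widehat P^k\omega(x)}{An}.
\]
It follows that $D_k\le(K_0+1)ne^{-k/(An)}+G(x)$ for $k\le e^{cn/4}$. The chain with kernel $\widehat P$ can be coupled to agree with $(X_k)$ until it visits $\partial$. Such a visit occurs by time $e^{cn/4}$ with probability at most $G(x)$. Pinsker's inequality and Proposition~\ref{prop:regular}(c) now give \eqref{eq:main} for $X_0=x$, after adjusting the constants.

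It remains to show that a Hamming ball around $\theta$ avoids $\mathcal B$. Flipping at most $\eps n$ spins changes $\log\pi$ by at most $2K_0\sqrt\eps\,n$, and there are at most $e^{\eps\log(e/\eps)n}$ ways to do so. For small $\eps$, the $\eps n$-neighborhood of $\mathcal B$ therefore has $\pi^+$-mass at most $e^{-cn/4}$. Given $(J,\tau)$ we have $\theta\sim\pi^+$, so w.e.h.p.\ $\theta$ lies outside this neighborhood. Every path leaving $\Lambda$ meets $\partial$, so the ball of radius $\eps n$ around $\theta$ is then contained in $\Lambda\setminus\mathcal B$.
\end{proof}

The following proposition supplies the initialization.

\begin{proposition}\label{prop:init}
For every $\eps>0$ there is a randomized algorithm that computes $X_0\in\Omega$ from $Y$ in $O(n^2\log n)$ operations and has the following property. There are an event $E$ determined by $(Y,\tau)$, with $\P(E)\to1$, and a coupling of $X_0$ with $\theta$ given $(Y,\tau)$, such that
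\[
\P\big(E\cap\{|(X_0,\theta)|<1-\eps\}\big)\le e^{-cn}\qquad\text{for some }c>0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Call $x$ good if \eqref{eq:sampling} holds for the chain started from $x$. This property depends only on $(Y,x)$. By Theorem~\ref{thm:main}, Proposition~\ref{prop:regular}(c) and spin-flip symmetry, there are constants for which w.e.h.p.\ every $x$ with $|(x,\theta)|\ge1-\eps$ is good. By Proposition~\ref{prop:init}, the probability $p(Y)$ that the algorithm returns a point that is not good satisfies $\E[\one_Ep(Y)]\le e^{-c'n}$. Hence $p(Y)\le e^{-c'n/2}$ w.h.p. Averaging over $X_0$ proves the theorem.
\end{proof}

\section{Regularity of the posterior}\label{sec:regular}
This section proves Proposition~\ref{prop:regular}. We begin with concentration of the overlap, following the method of El Alaoui and Krzakala \cite{EK}.

\begin{lemma}\label{lem:overlap}
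Let $\eta>0$ and $\sigma\sim\mu_t$. If $t>0$, then $|(\sigma,\theta)-q_t|\le\eta$ w.e.h.p., uniformly for $t$ in compact subsets of $(0,\infty)$. If $t=0$, then $\big||(\sigma,\theta)|-q_0\big|\le\eta$ w.e.h.p. The same holds with $\theta$ replaced by a second independent sample from $\mu_t$.
\end{lemma}
\begin{proof}
Let $Z_a$ be the sum of $\exp(\frac\lambda2\langle\sigma,Y\sigma\rangle+\langle h_t,\sigma\rangle)$ over $S_a:=\{\sigma:(\sigma,\theta)=a\}$, and let $Z_{\rm tot}:=\sum_aZ_a$. Put
\[
\mathcal P(p):=\E\log2\cosh\big(\gamma+\sqrt\gamma Z\big)+\frac{\lambda^2}4(1-2p-p^2),\qquad\gamma=t+\lambda^2p.
\]
Since $\mathcal P'(p)=\frac{\lambda^2}2(\mathsf q(t+\lambda^2p)-p)$, the unique maximizer of $\mathcal P$ on $[0,1]$ is $q_t$.

Replace $(\lambda^2,t)$ by $(u\lambda^2,t+(1-u)\lambda^2p)$ for $u\in[0,1]$. By Gaussian integration by parts and Bayes' rule, the $u$-derivative of $n^{-1}\E\log Z_{\rm tot}$ equals $\frac{\lambda^2}4\{\E((\sigma,\theta)-p)^2+1-2p-p^2\}$. Taking $p=q_t$ gives $\E\log Z_{\rm tot}\ge n\mathcal P(q_t)$.

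For the upper bound, condition on $\theta$ and take $p=|a|$. Guerra's replica symmetric interpolation \cite{Guerra} applies to any subset of $\Omega$. With $g\sim N(0,I)$, it gives
\[
\E\log Z_a\le\E\log\sum_{\sigma\in S_a}e^{\sqrt\gamma\langle g,\sigma\rangle}+n\Big(\frac{\lambda^2}4(1-p)^2+\frac{\lambda^2}2a^2+ta\Big).
\]
Multiply each summand by $\exp(\gamma\sign(a)\langle\sigma,\theta\rangle-\gamma pn)=1$, and extend the sum to all of $\Omega$. This yields $\E\log Z_a\le n(\mathcal P(|a|)-t(|a|-a))$.

Both $\log Z_a$ and $\log Z_{\rm tot}$ are $O(\sqrt n)$-Lipschitz functions of the underlying standard Gaussians. Gaussian concentration and a union bound over $a$ prove the first two claims. The last holds because $\theta\sim\mu_t$ given $(J,h_t)$.
\end{proof}

Next we show that $\cF$ is locally convex. Celentano, Fan and Mei \cite{CFM} proved this for $t=0$, and Celentano \cite{Cel} treated a variant of $\cF$ with side information. We need $\cF$ itself, with constants uniform as $t\downarrow0$, so we give a proof by Celentano's method.

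\begin{lemma}\label{lem:convex}
For every $T$ there is $\kappa_0>0$ such that, for each $t\in(0,T]$, the measure $\mu_t$ satisfies \textnormal{(R1)} with $\kappa=\kappa_0$ w.h.p.
\end{lemma}
\begin{proof}
\emph{Step 1: message passing.} Set $m^0=0$, $q^0=0$ and $y^1=h_t$. For $j\ge1$, let
\[
m^j=\tanh y^j,\qquad q^j=\mathsf q(t+\lambda^2q^{j-1}),\qquad s_j=\lambda^2(1-q^j),\qquad y^{j+1}=h_t+\lambda Ym^j-s_jm^{j-1}.
\]
Then $q^j$ increases strictly to $q_t$. Put $\zeta^j:=y^{j+1}-h_t-\lambda^2q^j\theta$.

We use the state evolution theorem \cite{Bol,BM,DAM}. It says that, for fixed $k$, the empirical law of the coordinates of $(\theta,B_t,\zeta^1,\dots,\zeta^k)$ converges in probability, in the $W_2$ metric. In the limit, the sign $\theta$, the Gaussian $B_t$ and the vector $(\zeta^j)_{j\le k}$ are independent. The last is centered Gaussian with covariance $\lambda^2q^{i\wedge j}$. Moreover, $(m^i,m^j)\to q^{i\wedge j}$ and $(m^j,\theta)\to q^j$.

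Lemma~\ref{lem:overlap} gives $\E\|m_t\|_n^2\to q_t$. Since $m_t=\E[\theta\mid Y,h_t]$,
\[
\E\|m^k-m_t\|_n^2=\E\|m^k-\theta\|_n^2-\E\|m_t-\theta\|_n^2\longrightarrow q_t-q^k.
\]
It therefore suffices to find $\eps>0$, independent of $t$, such that for all large $k$, w.h.p.\ $\nabla^2\cF(x)\succeq\eps I$ whenever $\|x-m^k\|_n\le\eps$.

\emph{Step 2: Gaussian comparison.} Let $D$ be the diagonal matrix with entries $1-x_i^2$. The diagonal of $Y$ has norm $o(1)$ w.h.p. So, for $\|w\|_n=1$,
\[
(w,\nabla^2\cF(x)w)=(w,D^{-1}w)+s(x)-\lambda(w,Ww)-\lambda^2(w,\theta)^2-2\lambda^2(w,x)^2+o(1).
\]
Write $w=\sum_{j\le k}a_jm^j+w^\perp$, with $w^\perp$ orthogonal to $m^1,\dots,m^k$. The limiting Gram matrix of these vectors is nonsingular, so the coefficients $a_j$ are bounded. Conditionally on $\theta$, $B_t$ and $Wm^1,\dots,Wm^k$, we have $(w^\perp,Ww^\perp)=(w^\perp,\widetilde Ww^\perp)$ for an independent GOE matrix $\widetilde W$.

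By definition, $\lambda Wm^j=\zeta^j+s_jm^{j-1}$ up to an error that is $o(1)$ in $\|\cdot\|_n$. Gaussian integration by parts in the limit law gives $(m^i,\zeta^j)=s_i(m^{i-1},m^j)+o(1)$. The terms containing $s_j$ therefore cancel, and
\[
\lambda(w,Ww)=2\Big(w,\sum_ja_j\zeta^j\Big)+\lambda(w^\perp,\widetilde Ww^\perp)+o(1).
\]
Let $g\sim N(0,I)$ be independent of everything else. The increments of the process $v\mapsto(v,\widetilde Wv)$ are dominated by those of $v\mapsto2\|v\|_n(g,v)$. Apply the Sudakov--Fernique inequality conditionally, with the remaining terms as deterministic shifts. Both suprema concentrate, and $(g,w^\perp)=(g,w)+o(1)$. So it suffices to bound from below, uniformly in $w$ and $x$, the quantity
\[
Q:=(w,D^{-1}w)+s(x)-2\lambda(w,\xi)-\lambda^2(w,\theta)^2-2\lambda^2(w,x)^2,\qquad\xi:=\lambda^{-1}\sum_ja_j\zeta^j+\|w^\perp\|_n\,g.
\]

\emph{Step 3: a two-dimensional inequality.} Write $\approx$ and $\gtrsim$ for relations that hold up to an additive error vanishing as $n\to\infty$, then $k\to\infty$, then $\eps\to0$. The last limit is uniform in $t$. Put $p:=(w,x)$ and $p':=(w,\theta)$. Let $M:=\tanh(\gamma+\sqrt\gamma Z)$ with $\gamma=t+\lambda^2q_t$, and set
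\[
\alpha:=\alpha_t=\lambda^2\E(1-M^2)^2,\qquad\beta:=\lambda^2\E M^2(1-M^2).
\]

In the limit, the coordinates of $\xi$ are standard Gaussian and independent of $\theta$. They are jointly Gaussian with the noise in $y^k$, and the covariance is $\lambda(w,m^{k-1})\approx\lambda p$. The convergence is uniform in $w$, because $\xi$ ranges over a bounded finite-dimensional family. Replacing $x$ by $m^k$ in the expressions below costs a vanishing error, since $x$ is bounded and $\xi^2$ is uniformly integrable. Gaussian integration by parts and Bayes' rule in the scalar channel then give
\begin{gather*}
\lambda^2(D\xi,\xi)\approx s(x)-2\lambda^2p^2(\alpha-2\beta),\qquad\lambda(D\xi,x)\approx p(\alpha-2\beta),\qquad\lambda(D\xi,\theta)\approx-2p\beta,\\
\lambda^2(Dx,x)\approx\beta,\qquad(Dx,\theta-x)\approx0,\qquad\lambda^2(D(\theta-x),\theta-x)\approx\alpha.
\end{gather*}

Let $\rho:=w-\lambda D\xi$ and $N:=(\rho,D^{-1}\rho)$. Completing the square gives
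\[
Q\approx N-\lambda^2R,\qquad R:=p'^2+2(1-\alpha+2\beta)p^2.
\]
Also, $(\rho,x)\approx(1-\alpha+2\beta)p$ and $(\rho,\theta-x)\approx p'-(1-\alpha)p$. Bessel's inequality for $D^{-1/2}\rho$, tested against $D^{1/2}x$ and $D^{1/2}(\theta-x)$, yields
\[
N\gtrsim\lambda^2N_0,\qquad N_0:=\frac{(1-\alpha+2\beta)^2p^2}\beta+\frac{(p'-(1-\alpha)p)^2}\alpha.
\]
Expanding the squares,
\[
N_0-R=\frac{1-\alpha}\alpha(p'-p)^2+(1-\alpha)\Big(1+\frac{1-\alpha}\beta\Big)p^2.
\]
By \eqref{eq:alpha} and continuity, this form is positive definite uniformly in $t\in[0,T]$. Hence $R\le(1-c)N_0$ for some $c>0$, and $Q\gtrsim cN$.

Finally, $\|\rho\|_n^2\le N$ and $p^2\lesssim CN$, while $\lambda^2\|D\xi\|_n^2\lesssim\alpha+Cp^2$. Thus
\[
1=\|w\|_n\le\|\rho\|_n+\lambda\|D\xi\|_n\lesssim\sqrt N+\sqrt{\alpha+CN}.
\]
Since $\alpha$ is bounded away from $1$, this bounds $N$, and hence $Q$, below by a positive constant.
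\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
We use the following direct consequence of the definition of regularity. Suppose that $\mu$ is $(\kappa,\eta,c)$-regular for $J$, with $\eta\le\kappa/2$. Then
\begin{equation}\label{eq:stable}
\|J'-J\|\le\kappa/2\ \text{ and }\ \mu'\le e^{cn/2}\mu\quad\Longrightarrow\quad\mu'\text{ is }(\kappa/2,2\eta,c/2)\text{-regular for }J'.
\end{equation}

\emph{The measures $\mu_t$.} Fix $t\in(0,T]$. By Lemma~\ref{lem:overlap}, for each $\eta>0$ there is $c>0$ such that w.e.h.p.\ $|(b(\nu),b(\nu'))-q_t|\le\eta^2/4$ for all $\nu,\nu'\le e^{cn}\mu_t$. This implies (R2). By Lemma~\ref{lem:convex}, $\mu_t$ is therefore $(\kappa_0,\eta,c)$-regular w.h.p. By gauge symmetry, the same holds conditionally on $\theta$.

Fix $\eps>0$. Gaussian isoperimetry shows that w.e.h.p.\ there is a pair $(J',h')$ whose Ising measure is regular in this sense, with $\|J-J'\|\le\eps$ and $\|h_t-h'\|_n\le\eps$. By \eqref{eq:norms}, w.e.h.p.\ we also have $\|h_{t'}-h'\|_n\le2\eps$ for all $t'$ near $t$. Then $\mu_{t'}$ has density at most $e^{5\eps n}$ with respect to the Ising measure of $(J',h')$. Take $\eps$ small, apply \eqref{eq:stable}, and use compactness. We conclude that for all $t_0,\eta>0$ there is $c>0$ such that
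\begin{equation}\label{eq:regmu}
\mu_t\text{ is }(\kappa_0/2,\eta,c)\text{-regular w.e.h.p., uniformly in }t\in[t_0,T].
\end{equation}

\emph{Part (b).} The law of $(J,\theta,B,\tau)$ is at most twice the law under which $\tau\sim\pi$ is drawn independently given $J$. Under the latter law, $\theta\sim\mu_t$ given $(J,h_t,\tau)$. So \eqref{eq:linear} gives $|(\tau,\theta-m_t)|\le\eta$ w.e.h.p., and Lemma~\ref{lem:overlap} gives $(\tau,\theta)\ge q_0-\eta$ w.e.h.p. Thus
\begin{equation}\label{eq:taum}
(\tau,m_t)\ge q_0-2\eta\quad\text{w.e.h.p., uniformly in }t\in[t_0,T].
\end{equation}
Taking $\eta<q_0/4$ and applying \eqref{eq:linear} with $v=\tau$ proves (b).

\emph{Part (a).} Fix a small $t>0$. Given $(J,\theta,B)$, we have $\tau\sim\pi(\cdot\mid\Lambda_\theta)$. By \eqref{eq:taum} and Lemma~\ref{lem:overlap}, there is $c>0$ such that w.e.h.p.\ every $\nu\le e^{cn}\pi(\cdot\mid\Lambda_\theta)$ satisfies
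\[
(b(\nu),m_t)\ge q_0-3\eta,\qquad\|b(\nu)\|_n^2\le q_0+2\eta,\qquad\|m_t\|_n^2\le q_t+2\eta.
\]
Hence $\|b(\nu)-m_t\|_n^2\le q_t-q_0+10\eta$, which can be made arbitrarily small. Together with \eqref{eq:regmu}, this shows that for every $\eta'>0$ there is $c>0$ such that $\pi(\cdot\mid\Lambda_\theta)$ is $(\kappa_0/4,\eta',c)$-regular w.e.h.p. The same holds for $\pi^+$, by exchanging $\theta$ and $\tau$.

For small $t_0$, \eqref{eq:norms} and \eqref{eq:stable} transfer regularity from $\pi^+$ to $\mu_t^+$ for $t\le t_0$. For $t\ge t_0$, part (b) gives $\mu_t^+\le2\mu_t$ w.e.h.p., and we apply \eqref{eq:stable} to \eqref{eq:regmu}. This proves (a) with $\kappa=\kappa_0/8$.

\emph{Part (c).} The second claim follows from Lemma~\ref{lem:overlap}. It implies that $\bar b:=b(\pi^+)$ satisfies $\|\bar b\|_n\ge(\bar b,\tau)\ge q_0/3$. Given $(J,\tau)$, let $\sigma\sim\pi^+$ be independent of $\theta$. For small $\eta$, two applications of \eqref{eq:linear} give
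\[
(\sigma,\theta)\ge(\bar b,\theta)-\eta\ge\|\bar b\|_n^2-2\eta>0\quad\text{w.e.h.p.}
\]
Since $\Lambda^c=-\Lambda$, the first claim follows by spin-flip symmetry.
\end{proof}

\section{The TAP equations at exponential scale}\label{sec:tap}
This section proves Proposition~\ref{prop:tap}. We use Chatterjee's derivation of the TAP equations by Stein's method \cite{Cha}, with two changes. We integrate by parts against an exponential weight, and we do so along directions that nearly preserve the mean.

Fix $t\in I$, and abbreviate
\[
h=h_t,\quad\mu=\mu_t,\quad m=m_t,\quad u=\sigma-m,\quad\Sigma=\Cov(\mu),\quad s=s(m),\quad y=h+Jm-sm.
\]
Let $r:=r_h(m)=m-\tanh y$. By Proposition~\ref{prop:regular}(b), $b(\mu_t^+)$ is exponentially close to $m$ w.e.h.p. It therefore suffices to bound $|r|$.

\paragraph{Variance bounds.} For a function with values in $[1/2,3/2]$, the entropy lies between one third of the variance and the variance. Applying $\AT(A,\eps)$ to $1+g/(2\|g\|_\infty)$ thus gives
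\[
\Var_{\mu_t^+}g\le A\sum_i\mu_t^+\big[(g(\sigma)-g(\sigma^{(i)}))^2\big]+18\eps\|g\|_\infty^2,
\]
where $\sigma^{(i)}$ is $\sigma$ with spin $i$ flipped. By Proposition~\ref{prop:regular}(b), we may replace $\mu_t^+$ by $\mu$, with a new exponentially small $\eps$. Apply this first to linear functions, and then to $\langle u,au\rangle$ for matrices $a$ with zero diagonal. For the latter, the sum is at most $16\|\Sigma\|\|a\|_F^2$. Hence there are $K,c>0$ such that the following event $V$ has probability at least $1-e^{-cn}$:
\[
\|J\|+\|h\|_n+\|\Sigma\|\le K,\qquad\Var_\mu\langle u,au\rangle\le K\|a\|_F^2\quad\text{for all $a$ with zero diagonal.}
\]
Below, $O(\cdot)$ denotes bounds valid on $V$, with constants depending only on $K$, $\lambda$ and $I$.

\paragraph{Integration by parts.} Let $Z(J,h)$ be the partition function of $\mu$. The density of $(J,h)$ is proportional to
\[
Z(J,h)\exp\Big(-\frac n{2\lambda^2}\sum_{i<j}J_{ij}^2-\frac{|h|^2}{2t}\Big).
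\]
For $i\ne j$, consider the vector field
\[
\nabla_{ij}:=\partial_{J_{ij}}-m_j\partial_{h_i}-m_i\partial_{h_j}.
\]
Its divergence is $-2\Sigma_{ij}$. So for smooth $g(J,h)$ that has polynomial growth together with its gradient,
\begin{equation}\label{eq:ibp}
\E[J_{ij}g]=\frac{\lambda^2}n\E[\nabla_{ij}g+\Gamma_{ij}g],\qquad\Gamma_{ij}:=\frac{m_jh_i+m_ih_j}t-m_im_j-\Sigma_{ij}.
\end{equation}
Note that $\|\Gamma\|_F=O(n)$.

Along $\nabla_{ij}$, the derivative of the Hamiltonian is $u_iu_j$ plus a constant. For $\nabla_a:=\sum_{i\ne j}a_{ij}\nabla_{ij}$, this gives
\[
\nabla_am=\Cov_\mu(\sigma,\langle u,au\rangle),\qquad\nabla_ay=(J-sI)\nabla_am-m\nabla_as.
\]
In the second identity, the derivatives of $h$ and $J$ have cancelled. Consequently,
\begin{equation}\label{eq:jac}
|\nabla_am|+\sqrt n\,|\nabla_as|+|\nabla_ay|+|\nabla_ar|=O(\|a\|_F).
\end{equation}

\paragraph{A Stein equation.} For $\ell,y\in\R$ and $s\in[0,\lambda^2]$, define
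\[
\varphi(\ell,y,s):=\int_0^1\frac{\cosh(v(\ell-y))}{\cosh\ell\,\cosh y}\,e^{s(1-v^2)/2}\,dv.
\]
This function and its first derivatives are bounded. Integrating the $v$-derivative of $\sinh(v(\ell-y))e^{s(1-v^2)/2}$ over $[0,1]$ shows that
\[
\tanh\ell-\tanh y=(\ell-y-s\tanh\ell)\varphi-s\,\partial_\ell\varphi.
\]
Let $\ell_i:=h_i+(J\sigma)_i$ and $\varphi_i:=\varphi(\ell_i,y_i,s)$. Under $\mu$, the conditional mean of $\sigma_i$ given the other spins is $\tanh\ell_i$. Also, $\ell_i-y_i=(Ju)_i+sm_i$. Averaging the Stein equation therefore gives
\begin{equation}\label{eq:stein}
r_i=\sum_{j\ne i}J_{ij}a_{ij}-s\,\mu[u_i\varphi_i+\partial_\ell\varphi_i],\qquad a_{ij}:=\mu[u_j\varphi_i],\quad a_{ii}:=0.
\end{equation}
For any bounded function $g$, the vector $\mu[ug]$ has norm $O(\|g\|_\infty)$. In particular, every row of $a$ has norm $O(1)$.

Since $\nabla_{ij}\ell_i=u_j$ and $\nabla_{ij}m_j=\mu[u_j^2u_i]$,
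\[
\nabla_{ij}a_{ij}=\mu\big[u_j^2\big(u_i\varphi_i+\partial_\ell\varphi_i-u_i\mu[\varphi_i]\big)\big]-a_{ij}\Sigma_{ij}+\mu[u_j\partial_y\varphi_i]\nabla_{ij}y_i+\mu[u_j\partial_s\varphi_i]\nabla_{ij}s.
\]
Sum over $j\ne i$. By \eqref{eq:jac} and the bound on $\mu[ug]$, the last three terms contribute $O(1)$. For the first term, we use $|u|^2=ns/\lambda^2-2\langle m,u\rangle$, together with $\mu[|\langle m,u\rangle|]=O(\sqrt n)$ and $\mu[u_i]=0$. This gives
\[
\frac{\lambda^2}n\sum_{j\ne i}\nabla_{ij}a_{ij}=s\,\mu[u_i\varphi_i+\partial_\ell\varphi_i]+O(n^{-1/2}).
\]
Since $\|\Gamma\|_F=O(n)$, the vector $e$ with coordinates
\[
e_i:=\frac{\lambda^2}n\sum_{j\ne i}(\nabla_{ij}a_{ij}+\Gamma_{ij}a_{ij})-s\,\mu[u_i\varphi_i+\partial_\ell\varphi_i]
\]
satisfies $|e|=O(1)$.

\paragraph{The tail bound.} Let $L,\gamma>0$, to be chosen below. Let $\chi$ be a smooth function with $0\le\chi'\le1$ and $\chi\le L+2$, such that $\chi(x)=x$ for $x\le L+1$. Put $\Phi:=\exp(\gamma n\chi(|r|^2))$. Multiply \eqref{eq:stein} by $\Phi r_i$, sum over $i$, and apply \eqref{eq:ibp}. We obtain
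\[
\E[\Phi|r|^2]=\E\Big[\Phi\langle r,e\rangle+\frac{\lambda^2}n\Phi\sum_i\sum_{j\ne i}a_{ij}\nabla_{ij}r_i+\frac{\lambda^2}n\nabla_{\diag(r)a}\Phi\Big].
\]
Apply \eqref{eq:jac} to each row of $a$, and to $\diag(r)a$, whose Frobenius norm is $O(|r|)$. On $V$, the integrand on the right is then at most $K_1\Phi(|r|+1+\gamma|r|^2)$, where $K_1$ does not depend on $L$ or $\gamma$. Off $V$, it is at most $e^{\gamma(L+2)n}$ times a fixed polynomial in $n$, $\|J\|$ and $|h|$, provided $\gamma\le1$.

Take $L:=2(K_1+K_1^2)$. Take $\gamma\le1$ so small that $\gamma K_1\le1/4$ and $\gamma(L+2)\le c/3$. By Cauchy--Schwarz, the contribution of $V^c$ is then at most $1$. Using $K_1|r|\le|r|^2/4+K_1^2$, we get $\E[\Phi(|r|^2-L)]\le2$.

Now $\Phi(|r|^2-L)$ is always at least $-Le^{\gamma Ln}$, and it is at least $e^{\gamma(L+1)n}$ when $|r|^2\ge L+1$. Therefore
\[
\P(|r|^2\ge L+1)\le(L+2)e^{-\gamma n},
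\]
which proves Proposition~\ref{prop:tap}.\qed

\section{From the TAP equations to subgaussian bounds}\label{sec:step}
This section proves Proposition~\ref{prop:step}. We first convert a small residual into closeness to a Lipschitz map.

\begin{lemma}\label{lem:solve}
Let $\|J\|\le K_0$, and let $\cF$ be $\kappa$-strongly convex on a closed convex set $S\subseteq[-1,1]^n$. Let $F(h):=\max_{x\in S}\{\langle h,x\rangle-\cF(x)\}$, with maximizer $\widehat m(h)$. Then $F$ is convex, and $\nabla F=\widehat m$ is $\kappa^{-1}$-Lipschitz. If $x\in[-1,1]^n$ and $x-r_h(x)\in S$, then
\[
|x-\widehat m(h)|\le\big(1+(K_0+3\lambda^2)/\kappa\big)\,|r_h(x)|.
\]
\end{lemma}
\begin{proof}
The first assertions are standard convex duality. Put $\widetilde x:=x-r_h(x)=\tanh(h+Jx-s(x)x)$. Then
\[
\nabla\cF(\widetilde x)=\operatorname{artanh}\widetilde x-J\widetilde x+s(\widetilde x)\widetilde x=h+e,\qquad|e|\le(K_0+3\lambda^2)|x-\widetilde x|.
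\]
Hence $\widetilde x=\widehat m(h+e)$, and the Lipschitz bound finishes the proof.
\end{proof}

The next lemma bounds the covariance of a measure using only the means of its random tilts.

\begin{lemma}\label{lem:cov}
Let $\mu$ be a probability measure on $\Omega$, and let $z=\delta\sigma+\sqrt\delta g$ be as in Proposition~\ref{prop:step}. Suppose that $F:\R^n\to\R$ has a $(2\delta)^{-1}$-Lipschitz gradient and that $\E|b(\mu^z)-\nabla F(z)|^2\le K^2$. Then
\[
\|\Cov(\mu)\|^{1/2}\le\sqrt{2/\delta}+2K.
\]
\end{lemma}
\begin{proof}
The density $p$ of $z$ satisfies $\nabla\log p(z)=b(\mu^z)-z/\delta$. The density $\widehat p(z)\propto\exp(F(z)-|z|^2/(2\delta))$ is $(2\delta)^{-1}$-strongly log-concave. By assumption, the Fisher information of $p$ relative to $\widehat p$ is at most $K^2$. The logarithmic Sobolev and Talagrand inequalities for $\widehat p$ \cite{OV} give $W_2(p,\widehat p)\le2\delta K$.

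Let $v$ be a unit vector. The standard deviation of $\langle v,z\rangle$ under $\widehat p$ is at most $\sqrt{2\delta}$. Under $p$, it is therefore at most $\sqrt{2\delta}+2\delta K$. On the other hand, $\Cov(p)=\delta^2\Cov(\mu)+\delta I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Choose $\delta\in(0,1)$ with $\delta\le\kappa/2$ and $\delta+2\sqrt\delta\le c/2$. Apply Lemma~\ref{lem:solve} with $S:=\{x\in[-1,1]^n:\|x-b(\mu)\|_n\le\kappa\}$. W.e.h.p.\ $\|z\|_n\le c/2$, and then (R2) gives $\|b(\mu^z)-b(\mu)\|_n\le\kappa/2$. So for some $K_2,c_2>0$, the set
\[
U:=\{z:|b(\mu^z)-\widehat m(h+z)|>K_2\}
\]
satisfies $\P(z\in U)\le e^{-c_2n}$.

Let $\|v\|_n\le\eps$, and let $z'=\delta\sigma'+\sqrt\delta g$ with $\sigma'\sim\mu^v$. We have $\mu^v\le e^{2\eps n}\mu$. Applying Cauchy--Schwarz to the Gaussian shift by $v$ gives
\[
\P(v+z'\in U)\le e^{2\eps n}e^{\eps^2n/(2\delta)}e^{-c_2n/2}\le e^{-c_2n/4}
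\]
for small $\eps$. It follows that $\E|b(\mu^{v+z'})-\widehat m(h+v+z')|^2\le K_2^2+1$. Lemma~\ref{lem:cov}, applied to $\mu^v$ and $F(h+v+\cdot)$, shows that $\|\Cov(\mu^v)\|\le K_3$ whenever $\|v\|_n\le\eps$.

Taylor's theorem now gives $\log\mu[e^{\langle v,\sigma-b(\mu)\rangle}]\le K_3|v|^2/2$ for these $v$. For $\|v\|_n>\eps$, the left side is at most $2\sqrt n|v|\le2|v|^2/\eps$. So we may take $K'=\max(K_3,4/\eps)$.
\end{proof}

\section{Remaining estimates and proofs}\label{sec:remaining}
Let $W_0$ be $W$ with its diagonal set to zero. A union bound over subsets shows that, for fixed $\rho\in(0,1/2)$, w.e.h.p.
\begin{equation}\label{eq:sparse}
\max_{|S|\le\rho n}\|(W_0)_{S,S}\|\le C\sqrt{\rho\log(e/\rho)},
\end{equation}
where $C$ is universal.

\subsection{The inequality at large times}
We use the following result of Paliy and Sohn. It is the entropy inequality displayed in the proof of \cite[Theorem 1.2(b)]{PS}, rewritten in our normalization. Let $\psi(u):=(1+e^{2u})^{-1}\log(4\cosh^2u)$. Let $G$ be the Hamming ball around $\theta$ of integer radius $R\in[1,n/2]$. Suppose that
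\begin{equation}\label{eq:core}
\max_{|S|\le2R}\|J_{S,S}\|\le\frac1{16},\qquad\sum_i\psi\big(\theta_i(h+J\theta)_i\big)\le\frac R{4e^2}.
\end{equation}
Then $\pi^h(\cdot\mid G)$ satisfies $\AT(Ce^{C\|J\|},0)$ for a universal $C$.

\begin{proof}[Proof of Proposition~\ref{prop:terminal}]
Put $R:=\lfloor\rho n\rfloor$. Take $\rho<q_0/8$ so small that, by \eqref{eq:sparse}, the first condition in \eqref{eq:core} holds w.e.h.p.

The function $\psi$ is $3$-Lipschitz and satisfies $\psi(u)\le e^{-u}$. The vector $(\theta_i(h_t+J\theta)_i)_i$ is Gaussian, with covariance at most $(t+2\lambda^2)I$. Each coordinate has mean and variance equal to $t+\lambda^2(1-1/n)$. So the sum in \eqref{eq:core} has mean at most $ne^{-t/2}$, and it concentrates exponentially at scale $n$. For $T$ large, \eqref{eq:core} therefore holds w.e.h.p., uniformly in $t\in[T,T+1]$.

Increase $T$ so that $q_T\ge1-\rho$. Lemma~\ref{lem:overlap} shows that w.e.h.p.\ $(\theta,\tau)\ge q_0/2$ and $\mu_t(G^c)\le e^{-cn}$. In that case $G\subseteq\Lambda$. So $\mu:=\mu_t^+$ satisfies $\eps:=\mu(G^c)\le e^{-cn}$, and $\widehat\mu:=\mu(\cdot\mid G)$ satisfies $\AT(A,0)$.

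For $f\ge0$ with $\mu[f]=1$, split $\mu[f\log f]$ over $G$ and $G^c$. Using $\mu[f\one_G]\le1$ and $f\le1/\mu$, we get
\[
\Ent_\mu f\le\mu(G)\Ent_{\widehat\mu}f+\mu[f\omega],\qquad\omega(\sigma):=\log\frac1{\mu(G)}+\one_{\Lambda\setminus G}(\sigma)\log\frac1{\mu(\sigma)}.
\]
Here $\mu(G)\cH_{\widehat\mu}(f)\le\cH_\mu(f)$, and $\mu[\omega]\le2\eps+\eps\log(2^n/\eps)$ is exponentially small.
\end{proof}

\subsection{The initialization}
We run the algorithmic stochastic localization of \cite{EMS,MW} for a bounded number of steps.

\begin{proof}[Proof of Proposition~\ref{prop:init}]
The constants are chosen in the following order. Take $T$ with $2(1+2\sqrt T)^2/T^2\le\eps$, and take $\kappa$ from Proposition~\ref{prop:regular}(a). Next take $\eta\le\kappa/8$, sufficiently small in terms of $T$ and $\kappa$, and let $c$ be the corresponding constant. Finally, take $\Delta=T/N$ with $N$ an integer and $\Delta+2\sqrt\Delta\le c/2$. Write $b_t:=b(\mu_t^+)$ and $t_k:=k\Delta$.

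Montanari and Venkataramanan \cite{MV} show that, for every $\eta'>0$, a bounded number of message passing iterations started from the top eigenvector of $Y$ gives $x_0\in[-1,1]^n$ such that w.h.p.
\[
\|x_0\|_n^2\le q_0+\eta',\qquad|(x_0,\theta)|\ge q_0-\eta'.
\]
These iterations are Lipschitz, and the top eigenvalue is separated from the rest of the spectrum. So w.h.p.\ $O(\log n)$ power iterations from the first coordinate vector approximate the eigenvector well enough. By \eqref{eq:linear} and Lemma~\ref{lem:overlap}, w.h.p.\ $|(x_0,\theta-b_0)|\le\eta'$ and $\|b_0\|_n^2\le q_0+\eta'$. Taking $\eta'=\eta^2/6$, we see that the event $E:=\{\min_\pm\|x_0\mp b_0\|_n\le\eta\}$ holds w.h.p.

Set $\widehat h_0=0$. For $0\le k<N$, draw $g_k\sim N(0,I)$ and put
\[
\widehat h_{k+1}:=\widehat h_k+\Delta x_k+\sqrt\Delta\,g_k,\qquad S_k:=\{x\in[-1,1]^n:\|x-x_k\|_n\le\kappa/2\}.
\]
Let $x_{k+1}\in S_k$ approximate the maximizer of $\langle\widehat h_{k+1},x\rangle-\cF(x)$ over $S_k$ to accuracy $\eta$ in $\|\cdot\|_n$. The output is $X_0:=\sign(\widehat h_N)$.

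The procedure commutes with a global change of sign, so we may assume that $\|x_0-b_0\|_n\le\eta$. Given $(Y,\tau)$, the process $h_t-\int_0^tb_u\,du$ is a standard Brownian motion. We use its increments as the vectors $\sqrt\Delta\,g_k$. W.e.h.p., every $\mu_{t_k}^+$ is $(\kappa,\eta,c)$-regular, \eqref{eq:tapall} holds at $t_1,\dots,t_N$, and \eqref{eq:norms} holds on each interval $[t_k,t_{k+1}]$. By (R2), we then have $\|b_t-b_{t_k}\|_n\le\eta$ on that interval.

Let $e_k:=\|\widehat h_k-h_{t_k}\|_n$ and $d_k:=\|x_k-b_{t_k}\|_n$. Suppose that $d_k\le\kappa/4$. Then $\cF$ is $\kappa$-strongly convex on $S_k$, and $S_k$ contains every point of the cube within Euclidean distance $O(1)$ of $b_{t_{k+1}}$. Lemma~\ref{lem:solve} gives
\[
e_{k+1}\le e_k+\Delta(d_k+\eta),\qquad d_{k+1}\le e_{k+1}/\kappa+2\eta.
\]
By induction, $e_k\le3\eta\kappa e^{T/\kappa}$. For small $\eta$, this keeps $d_k\le\kappa/4$ throughout and gives $e_N\le1$. Hence w.e.h.p.\ $\|\widehat h_N-T\theta\|_n\le1+2\sqrt T$, which implies $(X_0,\theta)\ge1-\eps$.

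It remains to bound the cost of the maximizations. On $S_k$, the function $\cF$ is $\kappa$-strongly convex. It is the sum of a separable convex function and a function whose Hessian has norm at most $L:=K_0+3\lambda^2$. A proximal gradient step of size $1/L$ therefore reduces the optimality gap by a constant factor, and a bounded number of steps suffices. Each step requires one multiplication by $J$ and the solution of a separable problem with one Lagrange multiplier. This costs $O(n^2)$ operations.
\end{proof}

\subsection{Traps with positive overlap}
We use the existence of gapped states, proved in \cite{DGZ} and quoted in \cite[Proposition 2.2]{Sellke}. There is a universal $\gamma>0$ such that, for every fixed $\delta>0$, w.h.p.\ some $\sigma^\circ\in\Omega$ satisfies $\sigma_i^\circ(W_0\sigma^\circ)_i\ge\gamma$ for all but $\delta n$ indices $i$.

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
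Put $\rho_0:=\gamma/(30\lambda)$ and $\delta:=\rho_0/4$. Choose $\sigma^\circ$ as a function of $W$, so that $(\sigma^\circ,\theta)=o(1)$ w.h.p. Suppose that $\sigma$ differs from $\sigma^\circ$ on a set $S$ of size $\rho n$, with $\rho_0\le\rho\le3\rho_0$.

Fewer than $\rho n/4$ indices satisfy $|(W_0(\sigma-\sigma^\circ))_i|>\gamma/4$. Indeed, a set $S'$ of $\lceil\rho n/4\rceil$ such indices would force $\|(W_0)_{S\cup S',S\cup S'}\|\ge\gamma/16$, which contradicts \eqref{eq:sparse} for large $\lambda$. Also, $\lambda^2|(\sigma,\theta)|\le\lambda^2(6\rho_0+o(1))\le\lambda\gamma/5+o(1)$. Hence $\sigma_i^\circ(J\sigma)_i\ge\lambda\gamma/2$ outside a set of at most $(\rho/4+\delta)n$ indices.

For large $\lambda$, the expected one-step change of the Hamming distance to $\sigma^\circ$ is therefore at most
\[
\rho/4+\delta+e^{-\lambda\gamma}-\rho\le-\rho_0/4.
\]
Apply Azuma's inequality and a union bound over excursions, as in \cite[Lemma 2.6]{PS}. A chain started at distance at most $2\rho_0n$ from $\sigma^\circ$ stays within distance $3\rho_0n$ for $e^{cn}$ steps, except with probability $e^{-cn}$.

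Obtain $X_0$ from $\sigma^\circ$ by flipping $\lfloor2\rho_0n\rfloor$ spins at which $\sigma^\circ$ and $\theta$ disagree. Then $m_\theta(X_0)=4\rho_0-o(1)\ge\gamma/(10\lambda)$. With the probability above, $m_\theta(X_k)\le7\rho_0<q_0/2$ for all $k\le e^{cn}$. By Lemma~\ref{lem:overlap}, the set $\{m_\theta\le q_0/2\}$ has exponentially small mass under $\pi_Y(\cdot\mid\Omega_\theta^+)$. Decreasing $c$ completes the proof.
\end{proof}

\subsection*{Statement of AI use}
The arguments and the text of this paper were produced by an AI system.

\end{document}
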